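\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Entrance measures of time-inhomogeneous McKean--Vlasov equations: optimal existence and failure of quasi-periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
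\maketitle

\begin{abstract}
We prove that a time-inhomogeneous McKean--Vlasov SDE satisfying a Lyapunov inequality has an entrance measure as soon as one explicit integral is finite and the diffusion obeys an Osgood growth condition. Both conditions are optimal. This removes the ellipticity, Lipschitz, polynomial growth and average dissipativity hypotheses from a theorem of Feng, Qu and Zhao. We then answer negatively the question, left open by them, of whether quasi-periodic coefficients yield a quasi-periodic measure. For any two or more rationally independent frequencies, there is a scalar equation with additive noise and analytic forcing that satisfies all their assumptions but has no almost automorphic entrance measure. Its lifted semigroup has no invariant measure either. In high dimension, quasi-periodic measures with the periods of the forcing are absent for an open set of equations that contains pairwise interactions.
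\end{abstract}

\tableofcontents

\section{Introduction}

A large system of weakly interacting particles in a changing environment is described by the McKean--Vlasov equation
\begin{equation}\label{mv}
\dd X_t=b(t,X_t,\mathscr L(X_t))\,\dd t+\sigma(t,X_t,\mathscr L(X_t))\,\dd W_t,\qquad X_t\in\R^d .
\end{equation}
Its statistical equilibria are the entrance measures, that is, the curves of laws that follow \eqref{mv} for all $t\in\R$.

For autonomous coefficients, invariant measures have been obtained by contraction (Wang \cite{Wang}) and by fixed point theorems (Bao--Scheutzow--Yuan \cite{BSY}, Zhang \cite{Zhang}, and Hua--Wang--Xie \cite{HWX} for singular locally elliptic equations). Periodic coefficients are studied by Ren--Sturm--Wang \cite{RSW}, Sun--Wong \cite{SW} and Ma \cite{Ma}. For existence of solutions under Lyapunov conditions see Hammersley--\v Si\v ska--Szpruch \cite{HSS}.

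The closest work is that of Feng--Qu--Zhao \cite{FQZ}, which treats general time dependence without contraction. Their main theorem gives an entrance measure when $\sigma$ is bounded, Lipschitz and uniformly elliptic, $b$ is one-sided Lipschitz with polynomial growth, the equation is dissipative on average, and an explicit moment bound $\vartheta_t$ stays bounded as $t\to-\infty$. They freeze the law, solve the resulting linear problem by a Harris theorem, and apply Kakutani's theorem.

Our first aim is the optimal form of this result. We keep the freezing and Kakutani's theorem, but use the set of all solutions of the frozen equation on path space. No uniqueness or mixing is then needed, and the only condition on the remote past is $\vartheta_0<\infty$. The coefficients are continuous only in the topology of the moment that we control, and no higher moment is available. The main step is therefore a uniform integrability estimate.

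Our second aim concerns coefficients that are quasi-periodic with $n\ge2$ frequencies. The existence of a quasi-periodic measure is left open in \cite[Remark 4.4]{FQZ}, and a measurable substitute is asserted in \cite[Theorem 2.2]{FQZ}. We show that both can fail under the hypotheses of that paper, and we prove the weaker statements that do hold.

Related phenomena are known in other settings. Fink--Frederickson \cite{FF} and Johnson \cite{Johnson} gave almost periodic ODEs with bounded solutions but no almost periodic one. Ochs--Oseledets \cite{OO} showed that random dynamical systems on a ball need not have a random fixed point. Scalar dissipative ODEs always have measurable invariant graphs, namely the edges of the attractor, so they cannot serve here. Our first counterexample uses the conjugation method of Anosov--Katok \cite{AK}, in the Baire category form of Fathi--Herman \cite{FH} and Glasner--Weiss \cite{GW}, in the group of rigid motions of $\R^3$. As in Eliasson's work on $SO(3)$ \cite{Eliasson}, noncommutativity allows Diophantine frequencies. Our second counterexample rests on Oliver's fixed point free actions on discs \cite{Oliver}.

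Section 2 states the results. Section 3 proves existence and Section 4 its optimality. Sections 5 and 6 contain the two counterexamples. The appendix lists the classical theorems that we use.

\section{Assumptions and main results}

Fix $V\in C^2(\R^d;[0,\infty))$ with $V(0)=0$ and $V(x)\to\infty$ as $|x|\to\infty$. Let $\cP_V$ be the space of probability measures with $\mu(V):=\int V\dd\mu<\infty$. Convergence in $\cP_V$ means weak convergence together with convergence of $\mu(V)$. For $V=|x|^2$ this is the Wasserstein space $(\cP_2,\mathcal W_2)$. Write $\|\mu\|_p=\mu(|x|^p)^{1/p}$ and
\[
L_{t,\mu}f=\langle b(t,\cdot,\mu),\nabla f\rangle+\tfrac12\operatorname{tr}\big(\sigma\sigma^\top(t,\cdot,\mu)\nabla^2f\big).
\]

\begin{definition}
A Borel curve $\mu:\R\to\cP_V$ is an \emph{entrance measure} if, for each $s$, \eqref{mv} has a weak solution on $[s,\infty)$ with marginals $\mu_t$. An \emph{entire solution} is a law $P$ on $C(\R;\R^d)$, with marginals $P_t\in\cP_V$, whose restriction to each $[s,\infty)$ is the law of a weak solution.
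\end{definition}

The marginals of an entire solution form an entrance measure. For well-posed equations, our notion of entrance measure agrees with that of \cite{FQZ}.

\begin{condition}\label{A1}
The coefficients $b,\sigma$ are Borel and bounded on compact subsets of $\R\times\R^d\times\cP_V$. Moreover, one of the following holds:
\begin{itemize}
\item[(a)] they are continuous in $(x,\mu)$ for each $t$;
\item[(b)] they are continuous in $\mu$ for each $(t,x)$, and $\sigma\sigma^\top$ is uniformly positive definite on compact sets.
\end{itemize}
\end{condition}

\begin{condition}\label{A2}
There are locally bounded Borel functions $\alpha$ and $\beta,\gamma\ge0$ on $\R$ such that
\begin{equation}\label{lyap}
L_{t,\mu}V(x)\le\alpha_tV(x)+\beta_t\mu(V)+\gamma_t .
\end{equation}
For each $R>0$ there is a continuous nondecreasing $h_R:[0,\infty)\to[1,\infty)$ such that
\begin{gather}
|\sigma^\top(t,x,\mu)\nabla V(x)|^2\le(1+V(x))^2h_R(V(x))\quad\text{if }|t|\le R,\ \mu(V)\le R,\label{growth}\\
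\int_1^\infty\frac{\dd y}{y\,h_R(y)}=\infty.\label{osgood}
\end{gather}
\end{condition}

Set
\[
\vartheta_t=\int_{-\infty}^te^{\int_u^t(\alpha_r+\beta_r)\dd r}\gamma_u\,\dd u .
\]
This is finite for all $t$ if it is finite for one $t$.

\begin{theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $\vartheta_0<\infty$. Then the set of entire solutions with $P_t(V)\le\vartheta_t$ for all $t$ is nonempty and weakly compact. Their marginals are entrance measures in $C(\R;\cP_V)$.
\end{theorem}

\begin{remark}\label{compare}
Theorem 2.1 of \cite{FQZ} is the case $V=|x|^2$ under the following additional hypotheses.
\begin{itemize}
\item[(i)] The coefficients are continuous, $\sigma$ is Lipschitz in $(x,\mu)$, and $c'I\le\sigma\sigma^\top\le cI$ with $c'>0$.
\item[(ii)] The drift has polynomial growth in $(|x|,\|\mu\|_2)$, and
\[
\langle x-y,b(t,x,\mu)-b(t,y,\nu)\rangle\le C|x-y|\big(|x-y|+\mathcal W_2(\mu,\nu)\big).
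\]
\item[(iii)] The functions $\alpha,\beta,\gamma$ are bounded, $2\langle x,b\rangle+dc\le\alpha_t|x|^2+\beta_t\|\mu\|_2^2+\gamma_t$, and
\[
\limsup_{T\to\infty}\frac1T\int_{-T}^0(\alpha_r+\beta_r)\,\dd r<0,\qquad \limsup_{t\to-\infty}\vartheta_t<\infty .
\]
\end{itemize}
Both conditions in the last display fail for $\alpha_t+\beta_t=-2/(1+|t|)$ and $\gamma=1$, although $\vartheta_0=1$. Condition \eqref{osgood} allows $\sigma$ to grow like $|x|\sqrt{\log|x|}$. Our proof uses \eqref{lyap} and \eqref{growth} only when $\mu(V)\le\vartheta_t$, as in the one-level condition of \cite{HWX} for autonomous equations.
\end{remark}

Neither integral condition can be weakened.

\begin{theorem}\label{T2}
Let $V=|x|^2$.
\begin{itemize}
\item[(i)] For every $d$ and every triple $(\alpha,\beta,\gamma)$ with $\vartheta_0=\infty$, some equation satisfying Assumptions \ref{A1} and \ref{A2} with this triple has no entrance measure.
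\item[(ii)] Let $h\ge1$ be continuous and nondecreasing with $\int_1^\infty\dd y/(yh(y))<\infty$. There is an autonomous equation on $\R$, with continuous coefficients and $\sigma\ge1$, that satisfies \eqref{lyap} with $(\alpha,\beta,\gamma)=(-1,0,1)$ and \eqref{growth} with $h_R=4h$, and has no entrance measure.
\end{itemize}
\end{theorem}

We turn to quasi-periodic coefficients. Let $\T^n=\R^n/\Z^n$, and let $\omega=(1/\tau_1,\dots,1/\tau_n)$ have positive, rationally independent entries.

\begin{condition}\label{A3}
Each $f\in\{b,\sigma,\alpha,\beta,\gamma\}$ has the form $f(t,\cdot)=\tilde f(\omega t,\cdot)$, where $\tilde f$ is jointly continuous and its first argument lies in $\T^n$. Moreover $\int_{\T^n}(\tilde\alpha+\tilde\beta)\,\dd\theta<0$, and \eqref{growth} holds without the restriction $|t|\le R$.
\end{condition}

An entrance measure is \emph{quasi-periodic with periods $\tau_1,\dots,\tau_n$} if $\mu_t=\tilde\mu_{\omega t}$ for a weakly continuous $\tilde\mu$ on $\T^n$. Replacing $\omega t$ by $\theta+\omega t$ in the coefficients gives the equation \emph{with phase $\theta$}.

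We call an equation \emph{standard} if it satisfies all four assumptions of \cite{FQZ}. This means that $V=|x|^2$, that (i)--(iii) of Remark \ref{compare} and Assumption \ref{A3} hold, and that $\tilde b,\tilde\sigma$ are continuous in $\theta$ uniformly in $(x,\mu)$. A standard equation is well posed \cite{Wang}. Let $P^{\theta,*}_t\nu$ be the law at time $t$ of the solution with phase $\theta$ and law $\nu$ at time $0$. Then
\[
\Pi_t(\theta,\nu)=(\theta+\omega t,P_t^{\theta,*}\nu)
\]
is a continuous semiflow on $\T^n\times\cP_2$ \cite[Lemma 4.2]{FQZ}. An \emph{invariant section} is a Borel map $\theta\mapsto\nu_\theta\in\cP_2$ such that, for each $t\ge0$,
\[
P_t^{\theta,*}\nu_\theta=\nu_{\theta+\omega t}\quad\text{for almost every }\theta .
\]
The lifted semigroup of \cite{FQZ} acts on $\cP_2(\T^n\times\R^d)$ by applying $P_t^{\theta,*}$ to the conditional law over each $\theta$. Any invariant measure of it disintegrates into an invariant section.

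\begin{theorem}\label{T3}
Let Assumptions \ref{A2} and \ref{A3} hold. If $n=1$, there is a $\tau_1$-periodic entrance measure. For every $n$, there is an entrance measure that is Birkhoff recurrent under time shifts in $C(\R;\cP_V)$. If the equation is standard, $\Pi$ has an invariant probability measure on $\T^n\times\cP_2$.
\end{theorem}

For $n\ge2$, recurrence cannot be improved to quasi-periodicity, and the invariant measure cannot always be chosen on a graph.

\begin{theorem}\label{T4}
Let $d\ge1$, $n\ge2$, $\omega$ and $\eps>0$ be arbitrary. There is a standard equation with $\sigma=\sqrt2\,I$ and
\[
\tilde b(\theta,x,\mu)=-x+b_0(x,\mu)+\sum_{l=1}^6a_l(\theta)b_l(x,\mu),\qquad|\tilde b+x|\le\eps,
\]
where the $b_l$ are bounded and Lipschitz and the $a_l$ are real-analytic, such that:
\begin{itemize}
\item[(i)] no entrance measure is almost automorphic in the weak topology, and so none is almost periodic, or quasi-periodic with any periods;
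\item[(ii)] there is no invariant section.
\end{itemize}
\end{theorem}

The failure also occurs for pairwise interactions, and it can persist under perturbation.

\begin{theorem}\label{T5}
For every $n\ge2$ and $\omega$ there are $d$, $K\in C_c^\infty(\T^n\times\R^d;\R^d)$ and $\eps>0$ with the following property. If a standard equation satisfies
\begin{equation}\label{open}
\Big|\tilde b(\theta,x,\mu)+x-\int K(\theta,y)\mu(\dd y)\Big|\le\eps,\qquad\operatorname{tr}\tilde\sigma\tilde\sigma^\top\le\eps^2,
\end{equation}
then it has no invariant section and no quasi-periodic measure with periods $\tau_1,\dots,\tau_n$.
\end{theorem}

The drift in Theorem \ref{T4} is nonlinear in $\mu$, and the dimension in Theorem \ref{T5} is not explicit. We do not know whether conclusion (i) of Theorem \ref{T4} can hold for a standard equation with pairwise interaction.

\begin{remark}
Theorems \ref{T4} and \ref{T5} contradict Theorem 2.2 of the April 2026 version of \cite{FQZ}. The gap is in the proof of Proposition 4.1 there. A coupling of two laws on $\T^n\times\R^d$ is disintegrated over both torus coordinates, and the result is taken to couple the two original conditional laws. This need not be so, because conditioning on the second torus coordinate can change the law over the first. The last assertion of Theorem \ref{T3} is a valid replacement.

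There is no conflict with \cite[Theorem 2.3]{FQZ}, which gives an entrance measure that is a locally uniform limit of quasi-periodic curves. For $n\ge2$, every continuous curve $\mu$ is such a limit. Indeed, Tietze's theorem gives a continuous $\rho:\T^n\to[-T,T]$ with $\rho(\omega t)=t$ for $|t|\le T$, and one can take $\tilde\mu_\theta=\mu_{\rho(\theta)}$.
\end{remark}

\section{Existence of entrance measures: Proofs of Theorems \ref{T1} and \ref{T3}}

Assume the hypotheses of Theorem \ref{T1}, and put
\[
A_t=\int_0^t\alpha_r\,\dd r,\qquad\Theta_t=e^{-A_t}\vartheta_t,\qquad g_t=e^{-A_t}(\beta_t\vartheta_t+\gamma_t).
\]
Then $\Theta'=g\ge0$. Since $\beta\ge0$, for $t\le0$ we have
\begin{equation}\label{past}
\Theta_t\le\int_{-\infty}^te^{\int_u^0(\alpha_r+\beta_r)\dd r}\gamma_u\,\dd u\longrightarrow0\qquad(t\to-\infty).
\end{equation}

For a Borel curve $\mu$ with $\mu_t(V)\le\vartheta_t$, consider the frozen equation
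\begin{equation}\label{frozen}
\dd X_t=b(t,X_t,\mu_t)\,\dd t+\sigma(t,X_t,\mu_t)\,\dd W_t .
\end{equation}
For $s\in[-\infty,\infty)$, let $\cS_s(\mu)$ be the set of laws $P$ on $C(\R;\R^d)$ under which $X_t=0$ for $t\le s$, $X$ solves \eqref{frozen} weakly on $[r,\infty)$ for every finite $r\ge s$, and $P_t(V)\le\vartheta_t$ for all $t$. Write $\cS=\cS_{-\infty}$. Under such a law, It\^o's formula shows that $Y_t=e^{-A_t}V(X_t)$ satisfies
\begin{equation}\label{Y}
\dd Y_t\le g_t\,\dd t+\dd M_t,\qquad\dd\langle M\rangle_t\le e^{-2A_t}|\sigma^\top\nabla V|^2\dd t,\qquad\E Y_t\le\Theta_t,
\end{equation}
where $M$ is a local martingale.

\begin{lemma}\label{UI}
For each $T$ there are numbers $\eps_T(N)$, tending to $0$ as $N\to\infty$, such that for all $\mu$, $s$ and $P\in\cS_s(\mu)$,
\[
P\Big(\sup_{|t|\le T}V(X_t)\ge N\Big)\le\eps_T(N),\qquad\sup_{|t|\le T}\E(V(X_t)-N)^+\le\eps_T(N).
\]
\end{lemma}

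\begin{proof}
On $[-T,T]$, the process $Y_t+\int_t^Tg_u\dd u$ is a nonnegative supermartingale with mean at most $\Theta_T$. The maximal inequality gives the first bound.

For the second, fix $\eta>0$. By \eqref{past}, choose $r<-T$ with $\Theta_r\le\eta$. Let $C=\sup_{[r,T]}e^{|A|}$, and let $h=h_R$ with $R=|r|+\sup_{[r,T]}\vartheta$. Take $N_0\ge C$ and $\delta>0$. By \eqref{osgood} there are $N_1>N_0$ and a convex $\varphi\in C^2$ such that
\[
\varphi=0\text{ on }[0,N_0],\qquad\varphi'=1\text{ on }[N_1,\infty),\qquad\varphi''(y)\le\frac{\delta}{y\,h(Cy)} .
\]
Then $(y-N_1)^+\le\varphi(y)\le y$ and $0\le\varphi'(y)\le y/N_0$. For $t\in[r,T]$ and $Y_t\ge N_0$, \eqref{growth} gives $\dd\langle M\rangle_t\le4Y_t^2h(CY_t)\dd t$. So the drift of $\varphi(Y_t)$ is at most $(g_t/N_0+2\delta)Y_t$. Localization and Fatou's lemma give, for $t\in[r,T]$,
\[
\E(Y_t-N_1)^+\le\Theta_r+\Theta_T\big(\Theta_T/N_0+2\delta(T-r)\big).
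\]
This is at most $2\eta$ if $N_0$ is large and $\delta$ is small. On $[-T,T]$ we have $V(X_t)\le C_TY_t$ with $C_T$ independent of $\eta$, and the second bound follows.
\end{proof}

Let
\[
\cK_T=\{\nu:\nu((V-N)^+)\le\eps_T(N)\text{ for all }N\in\mathbb N\}.
\]
This set is convex and weakly compact, and $V$ is uniformly integrable over it. Thus the weak topology and the topology of $\cP_V$ agree on $\cK_T$.

Let $\cC$ be the set of laws $Q$ on $C(\R;\R^d)$ with $Q_t(V)\le\vartheta_t$ and $Q_t\in\cK_T$ whenever $|t|\le T\in\mathbb N$. It is convex and weakly closed, and it contains the Dirac mass at the zero path. The marginal curve of any $Q\in\cC$ is continuous in $\cP_V$, and we write $\cS_s(Q)$ for $\cS_s$ of this curve. Lemma \ref{UI} gives $\cS_s(Q)\subset\cC$.

The coefficients are bounded on $[-T,T]\times\{V\le N\}\times\cK_T$. Kolmogorov's criterion for the stopped processes, together with the first bound of Lemma \ref{UI}, therefore shows that
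\begin{equation}\label{tight}
\bigcup\{\cS_s(Q):Q\in\cC,\ -\infty\le s<\infty\}\quad\text{is tight.}
\end{equation}

\begin{lemma}\label{closed}
Let $Q^j\to Q$ in $\cC$ and $s_j\to-\infty$, where $s_j=-\infty$ is allowed. If $P^j\in\cS_{s_j}(Q^j)$ and $P^j\to P$ weakly, then $P\in\cS(Q)$.
\end{lemma}

\begin{proof}
The moment bound passes to the limit by lower semicontinuity. We verify the martingale problem. Fix $f\in C_c^\infty(\R^d)$, times $r_0<r<t$, and a bounded continuous functional $\Phi$ of the path on $[r_0,r]$. We have $Q^j_u\to Q_u$ in $\cP_V$ for each $u$. So the functions $\ell_j(u,x)=L_{u,Q_u^j}f(x)$ converge boundedly and pointwise on $[r,t]\times\R^d$ to $\ell(u,x)=L_{u,Q_u}f(x)$. It suffices to show that
\begin{equation}\label{conv}
\E_{P^j}\Big[\Phi\int_r^t\ell_j(u,X_u)\,\dd u\Big]\longrightarrow\E_P\Big[\Phi\int_r^t\ell(u,X_u)\,\dd u\Big].
\end{equation}

In case (a) of Assumption \ref{A1}, $\sup_x|\ell_j-\ell|\to0$ for each $u$, and $\int_r^t\ell(u,X_u)\dd u$ is a bounded continuous functional of the path. This gives \eqref{conv}.

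In case (b), apply Krylov's estimate (Theorem \ref{classical}) up to the exit time from a large ball, and bound the probability of exit by Lemma \ref{UI}. This shows that the occupation measures $P^j_u(\dd x)\dd u$ on $[r,t]\times\R^d$, for $s_j<r$, are uniformly absolutely continuous with respect to Lebesgue measure. Their weak limit is then absolutely continuous too. By the theorems of Egorov and Lusin, for large $j$ we can replace both $\ell_j$ and $\ell$ by a single bounded continuous function, with arbitrarily small error in \eqref{conv}. Weak convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $Q\in\cC$ and $s\in\R$. By Theorem \ref{classical} and the usual truncation, \eqref{frozen} has a weak solution starting from $X_s=0$, up to explosion. The first inequality in \eqref{Y} excludes explosion and gives $\E Y_t\le\int_s^tg_u\dd u\le\Theta_t$. So $\cS_s(Q)\neq\emptyset$. Letting $s\to-\infty$ and using \eqref{tight} and Lemma \ref{closed}, we get $\cS(Q)\ne\emptyset$. The set $\cS(Q)$ is convex, because the frozen martingale problem is linear in $P$.

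Let $\cC_0\subset\cC$ be the closed convex hull of $\bigcup_{Q\in\cC}\cS(Q)$. It is tight, hence compact. By Lemma \ref{closed}, the map $Q\mapsto\cS(Q)$ on $\cC_0$ has closed graph. Theorem \ref{kakutani}, in the space of finite signed measures with the weak topology, gives $P\in\cS(P)$. This is an entire solution.

Conversely, every entire solution with $P_t(V)\le\vartheta_t$ satisfies $P\in\cS(P)$. It lies in $\cC$ by Lemma \ref{UI}, so it has continuous marginals and belongs to $\cC_0$. These solutions form a closed subset of $\cC_0$ by Lemma \ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By unique ergodicity of the linear flow, there are $c,C>0$ such that
\[
\exp\int_s^t(\tilde\alpha+\tilde\beta)(\theta+\omega r)\,\dd r\le Ce^{-c(t-s)}\qquad\text{for all $\theta$ and $s\le t$.}
\]
Hence the moment bound for phase $\theta$ is $\tilde\vartheta(\theta+\omega t)$ with $\tilde\vartheta$ continuous, and \eqref{past} is uniform in $\theta$.

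Let $n=1$, and let $Q\in\cC$ be invariant under the shift by $\tau_1$. The Dirac mass at the zero path is one such $Q$. The shift is a continuous affine self-map of $\cS(Q)$, so its fixed points in $\cS(Q)$ form a nonempty compact convex set. Apply Theorem \ref{kakutani} to these sets, on the shift-invariant part of $\cC_0$. This gives a periodic entire solution.

For general $n$, let $\mathcal E$ be the set of pairs $(\theta,P)$, where $P$ is an entire solution with phase $\theta$ and $P_t(V)\le\tilde\vartheta(\theta+\omega t)$. Lemma \ref{UI} and \eqref{tight} are uniform in $\theta$, and the proof of Lemma \ref{closed} allows convergent phases. So $\mathcal E$ is nonempty and compact, and time shifts define a continuous flow on it. A minimal subset projects onto $\T^n$. Any of its points over $\theta=0$ gives a recurrent entrance measure. The flow on $\mathcal E$ also has an invariant probability measure. For a standard equation, its image under $(\theta,P)\mapsto(\theta,P_0)$ is $\Pi$-invariant.
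\end{proof}

\section{Optimality of the conditions: Proof of Theorem \ref{T2}}

\begin{proof}[Proof of (i)]
Take $b=\alpha_tx/2$ and $\sigma=((\beta_t\|\mu\|_2^2+\gamma_t)/d)^{1/2}I$. Both assumptions hold. Along an entrance measure, the equation is linear with a deterministic diffusion coefficient. So $m_t=\|\mu_t\|_2^2$ solves $m'=(\alpha+\beta)m+\gamma$. Since $m_s\ge0$ for all $s$, we get $m_0\ge\vartheta_0=\infty$, which is impossible.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $m=\|\mu\|_2^2$, $\lambda=(1-m)^+$ and $H=h(x^2\wedge\lambda^{-1})$, with $0^{-1}=\infty$. Take
\[
\sigma=\sqrt{1+x^2H},\qquad b=-\tfrac12x\big(H+(m\vee1)\big).
\]
These coefficients are continuous, \eqref{growth} holds with $4h$, and
\[
L_\mu x^2=1-(m\vee1)x^2\le1-x^2 .
\]
Suppose that an entrance measure exists, with second moments $m_t$. It\^o's formula and Fatou's lemma show that $e^t(m_t-1)$ is nonincreasing and that
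\[
m_t+\int_s^t(m_u\vee1)m_u\,\dd u\le m_s+t-s\qquad(s\le t).
\]
Put $q=m-1$. If $q_{t_0}>0$, then $q>0$ on $(-\infty,t_0]$ and $q_s\ge q_{t_0}+\int_s^{t_0}q_u^2\dd u$. This forces blow-up in finite backward time. Hence $m\le1$, and $e^t\lambda_t$ is nondecreasing.

Suppose that $\lambda_t>0$ for all $t$. Then $\lambda$ is locally bounded away from zero, so the frozen coefficients have linear growth on bounded time intervals. It follows that $m'=1-m$. Thus $m_t=1-\lambda_0e^{-t}$, which is negative in the remote past. This is impossible.

Therefore $\lambda=0$ and $m=1$ on a half-line $(-\infty,t_0]$. There $Y=X^2$ has generator
\[
\mathcal Gu=(1-y)u'+2y(1+yh(y))u'' .
\]
Define
\[
\xi(y)=\exp\int_0^y\frac{\dd z}{2(1+zh(z))},\qquad u(y)=\int_0^y(\xi(\infty)-\xi(z))\,\dd z .
\]
The hypothesis on $h$ gives $\xi(\infty)<\infty$. We have $0\le u(y)\le\xi(\infty)y$ and
\[
\mathcal Gu=\xi(\infty)(1-y)-\xi(y)\le\xi(\infty)(1-y)-1 .
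\]
Since $\E Y_t=1$ on the half-line, It\^o's formula and Fatou's lemma give
\[
0\le\E u(Y_{t_0})\le\E u(Y_s)-(t_0-s)\le\xi(\infty)-(t_0-s)
\]
for every $s<t_0$. This is a contradiction.
\end{proof}

\section{Non-existence of quasi-periodic measures: Proof of Theorem \ref{T4}}

Call an entrance measure \emph{tempered} if it is tight along some sequence $s_j\to-\infty$. The following lemma serves for both counterexamples.

\begin{lemma}\label{temp}
Consider a standard equation for which $\tilde b+x$ is bounded.
\begin{itemize}
\item[(i)] Let $\mu$ be a tempered entrance measure for some phase. Then $\mu_t$ is the weak limit of the laws of
\[
\int_{s_j}^te^{u-t}(b_u+X_u)\,\dd u+\int_{s_j}^te^{u-t}\sigma_u\,\dd W_u ,
\]
where $X$ is a solution on $[s_j,\infty)$ with marginals $\mu$, and $b_u,\sigma_u$ are the coefficients along it. In particular $\sup_t\|\mu_t\|_p<\infty$ for every $p$.
\item[(ii)] Let $\nu$ be an invariant section. For almost every $\theta$, the equation with phase $\theta$ has a tempered entrance measure $\mu^\theta$ with $\mu_t^\theta=\nu_{\theta+\omega t}$ for all rational $t$.
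\end{itemize}
\end{lemma}

\begin{proof}
The expression in (i) equals $X_t-e^{s_j-t}X_{s_j}$, and the last term tends to $0$ in probability. Its moments are bounded because both integrands are bounded.

In (ii), for almost every $\theta$ the invariance relation holds between all pairs of rational times. Solving forward from rational times therefore defines $\mu^\theta$. By Poincar\'e recurrence, for almost every $\theta$ its second moments are bounded along a sequence of integers tending to $-\infty$.
\end{proof}

We next construct a forced flow on the closed unit ball $\B\subset\R^3$. The diffeomorphism $J(z)=z\,e^{1/(1-|z|^2)}$ identifies the interior of $\B$ with $\R^3$. Through $J$, the group $SE(3)$ of rigid motions acts continuously on $\B$. On the boundary $S^2$ a motion acts by its rotational part.

An element $\xi=(A,f)$ of the Lie algebra $\mathfrak{se}(3)$ is the vector field $x\mapsto Ax+f$, with $A$ skew-symmetric. On $\B$ it becomes
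\[
Y_\xi(z)=Az+\chi(1-|z|^2)\Big(f-\frac{2\langle f,z\rangle z}{1+|z|^4}\Big),\qquad\chi(s)=e^{-1/s}1_{\{s>0\}} .
\]
This formula defines a smooth field on all of $\R^3$. It is linear in $\xi$, and $\langle z,Y_\xi(z)\rangle=0$ for $|z|\ge1$. For $a:\T^n\to\mathfrak{se}(3)$, let $\phi^a$ be the flow on $\T^n\times\B$ given by
\[
\theta'=\omega,\qquad z'=Y_{a(\theta)}(z).
\]
Let $\pi_*$ be the product of Haar measure on $\T^n$ and the uniform probability on $S^2$.

\begin{proposition}\label{UE}
If $n\ge2$, there are arbitrarily small real-analytic $a$ such that $\pi_*$ is the only invariant probability measure of $\phi^a$.
\end{proposition}

\begin{proof}
Use the norm $\|a\|=\sum_ke^{|k|}|\hat a_k|$, and view $SE(3)$ as a group of $4\times4$ matrices. For a map $\Gamma:\T^n\to SE(3)$ whose entries are trigonometric polynomials, set $a_\Gamma=(\partial_\omega\Gamma)\Gamma^{-1}$. This is again a trigonometric polynomial. Let $\mathcal X$ be the closure of the set of all $a_\Gamma$. It is a complete metric space of analytic functions, and it contains $0$.

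For $F\in C(\T^n\times\B)$ and $\eta>0$, let
\[
O(F,\eta)=\{a\in\mathcal X:|\pi(F)-\pi_*(F)|<\eta\text{ for every $\phi^a$-invariant probability }\pi\}.
\]
If $a_j\to a$, weak limits of $\phi^{a_j}$-invariant measures are $\phi^a$-invariant. So $O(F,\eta)$ is open. By Baire's theorem and separability, it is enough to prove that it is dense.

The orbits of $\phi^{a_\Gamma}$ are $t\mapsto(\theta+\omega t,\Gamma(\theta+\omega t)w)$ with $w\in\B$. So for any invariant $\pi$, the number $\pi(F)$ is an average of values of
\[
I_\Gamma(w)=\int_{\T^n}F(\theta,\Gamma(\theta)w)\,\dd\theta .
\]
We shall make $I_\Gamma$ uniformly close to $\pi_*(F)$ by an arbitrarily small change of $a_\Gamma$.

\emph{Step 1: one perturbation.} Let $r(s)$, $s\in\T^1$, be the rotation through the angle $2\pi s$ about an affine line in $\R^3$. Put $Q_ru(w)=\int_0^1u(r(s)w)\dd s$, which is a contraction on $C(\B)$. For $k\in\Z^n$ and $\Gamma_k(\theta)=\Gamma(\theta)r(k\cdot\theta)$, we have
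\[
a_{\Gamma_k}=a_\Gamma+(k\cdot\omega)\,\Gamma\,r'(0)\,\Gamma^{-1}.
\]
The function multiplying $k\cdot\omega$ does not depend on $k$. Since $n\ge2$, we can let $|k|\to\infty$ with $k\cdot\omega\to0$, and then $\|a_{\Gamma_k}-a_\Gamma\|\to0$.

Moreover $I_{\Gamma_k}\to Q_rI_\Gamma$ uniformly. To see this, approximate $F(\theta,\Gamma(\theta)r(s)w)$ uniformly by finite sums of terms $e^{2\pi i(p\cdot\theta+qs)}c(w)$. For fixed $(p,q)\ne0$, we have $p+qk\ne0$ once $|k|$ is large.

By iteration, for any $r_1,\dots,r_N$ there is $\Gamma'$ with $a_{\Gamma'}$ arbitrarily close to $a_\Gamma$ and $I_{\Gamma'}$ arbitrarily close to $Q_{r_N}\cdots Q_{r_1}I_\Gamma$.

\emph{Step 2: choice of axes.} Let $Q_1,Q_2$ correspond to two perpendicular axes through the origin. On the polynomials of degree at most a given number, they are orthogonal projections for the inner product of $L^2(\B)$. Their common range consists of the radial polynomials. Alternating projections converge, so by Weierstrass' theorem $(Q_2Q_1)^NI_\Gamma$ converges uniformly to the spherical mean $\bar I$ of $I_\Gamma$. Each $\Gamma(\theta)$ preserves the uniform measure on $S^2$, so $\bar I=\pi_*(F)$ on $S^2$.

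Choose $\rho$ such that $|\bar I-\pi_*(F)|<\eta/2$ outside $J^{-1}(\{|x|\le\rho\})$. Let $Q_3$ correspond to an axis at distance $\ell>\rho$ from the origin. The ball $\{|x|\le\rho\}$ lies in a wedge of angle $2\arcsin(\rho/\ell)$ about this axis. Hence every orbit of the rotation spends a fraction at most $\rho/\ell$ of its time in the ball. For large $\ell$ we obtain $\|Q_3\bar I-\pi_*(F)\|_\infty<\eta$. Step 1, applied to $Q_3(Q_2Q_1)^N$ with $N$ large, proves density.
\end{proof}

Fix such an $a$, and write $a=\sum_{l=1}^6a_le_l$ in a basis of $\mathfrak{se}(3)$. We may assume that $|a_l|\le1$.

\begin{lemma}\label{spec}
Every orbit $(\theta+\omega t,z_t)$ of $\phi^a$ satisfies
\begin{equation}\label{fourier}
\lim_{T\to\infty}\frac1T\int_0^T|z_t|^2\dd t=1,\qquad\lim_{T\to\infty}\frac1T\int_0^Te^{-i\lambda t}z_t\,\dd t=0\quad\text{for all }\lambda\in\R .
\end{equation}
No orbit is almost automorphic.
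\end{lemma}

\begin{proof}
The first limit follows from unique ergodicity. For the second, take a limit point of the empirical measures of $(\theta+\omega t,z_t,e^{-i\lambda t})$. It is invariant, and its marginal on $\T^n\times\B$ is $\pi_*$. Let $g(\theta,z)$ be the conditional expectation of the third coordinate. Then $g\circ\phi_t^a=e^{-i\lambda t}g$. The corresponding limit point of the averages in \eqref{fourier} is $\int v\,\dd\theta$, where
\[
v(\theta)=\int_{S^2}g(\theta,z)z\,\dd z\in\mathbb C^3 .
\]
On $S^2$ the flow acts by rotations $R_t(\theta)$, so $v(\theta+\omega t)=e^{-i\lambda t}R_t(\theta)v(\theta)$. Hence $|\sum_jv_j(\theta)z_j|$ is an invariant function, and by ergodicity it is almost everywhere constant. For fixed $\theta$ it is continuous in $z$, and it vanishes at a unit vector orthogonal to $\operatorname{Re}v(\theta)$ and $\operatorname{Im}v(\theta)$. So the constant is $0$, and $v=0$.

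Suppose that an orbit is almost automorphic. By Theorem \ref{veech}, its closure is minimal and is a proximal extension of an equicontinuous flow. This closure carries $\pi_*$, so it equals $\T^n\times S^2$. The flow there is distal, because it is isometric on the base and on the fibres. A proximal extension that is distal is one-to-one. So the flow is equicontinuous and $z_t$ is almost periodic. Then \eqref{fourier} contradicts Parseval's identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
It suffices to treat $d=1$. For larger $d$, add Ornstein--Uhlenbeck coordinates; entrance measures and invariant sections then project to the first coordinate.

We encode $\phi^a$ in three moments of the law. Let $H_1=x$, $H_2=x^2-1$ and $H_3=x^3-3x$, so that $H_j''-xH_j'=-jH_j$. Put $D=\operatorname{diag}(1,2,3)$. Since the $H_j'$ are linearly independent, we can choose $\psi\in C_c^\infty(\R;\R^3)$ such that the matrix $M(\mu)=(\mu(H_j'\psi_k))_{j,k}$ is the identity at the standard Gaussian law. Let
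\[
\cK=\{\mathscr L(\zeta+\zeta'):\zeta\sim N(0,1),\ |\zeta'|\le\eps\},
\]
where $\zeta'$ may depend on $\zeta$. This set is weakly compact, and each moment is bounded on it. Decreasing $\eps$ if necessary, we have $\|M-I\|\le1/2$ on $\cK$. By the Cauchy--Schwarz inequality and the bound on fourth moments, the maps $\mu\mapsto\mu(H_j)$ are $\mathcal W_2$-Lipschitz on $\cK$. So is $M^{-1}$.

Choose $\eta\in C_c^\infty(\R^3;[0,1])$ with $\{\eta=1\}=\B$. Put $G_0(z)=\eta(z)Dz$, and $G_l=\eta Y_{e_l}$ for $1\le l\le6$. For $\delta>0$ and $\mu\in\cK$, define
\[
z(\mu)=\delta^{-1}\big(\mu(H_j)\big)_{j=1}^3,\qquad u_l(\mu)=\delta M(\mu)^{-1}G_l(z(\mu)).
\]
Each $u_l$ is Lipschitz and bounded by $C\delta$, with $C$ independent of $\delta$. By McShane's extension and truncation, extend its components to Lipschitz functions on $\cP_2$ with the same bounds. Set $b_l(x,\mu)=\langle\psi(x),u_l(\mu)\rangle$, and fix $\delta$ so small that $|\tilde b+x|\le\eps$. The drift is globally Lipschitz in $(\theta,x,\mu)$ and satisfies $2x\tilde b\le-x^2+\eps^2$. So the equation is standard.

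Let $\mu$ be a tempered entrance measure for phase $\theta$. By Lemma \ref{temp}(i), $\mu_t\in\cK$ for all $t$. It\^o's formula shows that $z_t=z(\mu_t)$ is a bounded solution on $\R$ of
\[
z'=-Dz+G_0(z)+\sum_{l=1}^6a_l(\theta+\omega t)G_l(z)=-(1-\eta(z))Dz+\eta(z)Y_{a(\theta+\omega t)}(z).
\]
For $|z|>1$ we have $\langle z,z'\rangle=-(1-\eta(z))\langle z,Dz\rangle<0$. A solution that is ever outside $\B$ is therefore unbounded in the past. Hence $(\theta+\omega t,z_t)$ is an orbit of $\phi^a$.

An almost automorphic entrance measure has relatively compact range, so it is tempered. Since $z$ is weakly continuous on $\cK$, it would give an almost automorphic orbit of $\phi^a$. Lemma \ref{spec} excludes this, which proves (i).

Suppose that $\nu$ is an invariant section. By Lemma \ref{temp}(ii), the image of $\dd\theta$ under $\theta\mapsto(\theta,z(\nu_\theta))$ is a measure on $\T^n\times\B$ that is $\phi^a_t$-invariant for rational $t$, and hence for all $t$. It is carried by a graph, so it differs from $\pi_*$. This contradicts Proposition \ref{UE} and proves (ii).
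\end{proof}

\begin{remark}
By \eqref{fourier}, the vector of the first three moments of a tempered entrance measure is not almost periodic even in the sense of Besicovitch.
\end{remark}

\section{An open set of counterexamples: Proof of Theorem \ref{T5}}

Write $B_R$ for the open ball of radius $R$ in $\R^d$. By a \emph{multiple torus} we mean an embedded copy of $\R^n/\Lambda$ in $\T^n\times\R^d$, where $\Lambda\subsetneq\Z^n$ has finite index, on which the projection to $\T^n$ is the natural covering.

\begin{proposition}\label{ode}
There are $d$ and $K\in C_c^\infty(\T^n\times\R^d;\R^d)$ such that the flow
\begin{equation}\label{meanode}
\theta'=\omega,\qquad m'=-m+K(\theta,m)
\end{equation}
has the following property. For all large $R$, its chain recurrent set in $\T^n\times\overline{B_R}$ is contained in a finite disjoint union $\Sigma$ of invariant multiple tori.
\end{proposition}

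\begin{proof}
\emph{Step 1: a twisted Morse function.} By Theorem \ref{oliver}, the group $G=(\Z/30\Z)^2$ acts smoothly on a closed disc with no common fixed point. Take an invariant function that is constant and maximal on the boundary and has no critical points in a collar. By Theorem \ref{morse}, applied on the double of the disc, we can perturb it away from the boundary into an invariant Morse function. Composing with an increasing function gives a proper invariant function $U_0\ge0$, with finitely many critical points, on the interior $M\cong\R^k$.

Since $n\ge2$, there is a surjective homomorphism $\Z^n\to G$. Form the flat bundle $E=(\R^n\times M)/\Z^n$ over $\T^n$. By Theorem \ref{morse}, it is isomorphic as a smooth bundle to a vector bundle. Choose a Euclidean vector bundle $E'$ whose sum with this one is trivial. The fibre product of $E$ and $E'$ is then identified with $\T^n\times\R^d$.

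On this space the function $U=U_0+|v|^2$, where $v\in E'$, is proper. The flat connection on $E$ and a metric connection on $E'$ lift $\omega$ to a vector field $(\omega,F_0)$ that preserves $U$. Let $\Sigma=\{\nabla_mU=0\}$. It has one component $\R^n/\Lambda$ for each orbit of critical points of $U_0$, where $\Lambda$ is the preimage of the stabilizer. No stabilizer equals $G$, so these components are multiple tori.

For $\lambda>0$ put $F_\lambda=F_0-\lambda\nabla_mU$. The flow of $(\omega,F_\lambda)$ preserves $\Sigma$ and satisfies $U'=-\lambda|\nabla_mU|^2$. The function $U$ takes finitely many values on $\Sigma$.

\emph{Step 2: modification at infinity.} Choose $c_0>\max_\Sigma U$, and then $R_0,c_1,R_1$ such that
\[
\{U\le c_0\}\subset\T^n\times B_{R_0},\qquad\T^n\times B_{R_0+2}\subset\{U\le c_1\}\subset\T^n\times B_{R_1}.
\]
Fix $\lambda$ so large that the flow of $(\omega,F_\lambda)$ takes $\{U\le c_1\}$ into $\{U<c_0\}$ within time $\tau_1/2$. Choose:
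\begin{itemize}
\item a cutoff $\zeta\in C_c^\infty(B_{R_1+1};[0,1])$ equal to $1$ on $B_{R_1}$;
\item a smooth, compactly supported, radially inward field $Z$ that vanishes on $B_{R_0}$ and whose time-one map sends $B_{R_1+2}$ into $B_{R_0+1}$;
\item a smooth $\kappa\ge0$ on $\T^1$, supported in $(0,\delta)$, with $\int\kappa=\omega_1$.
\end{itemize}
Set
\[
F=\zeta F_\lambda-(1-\zeta)m+\kappa(\theta_1)Z(m),\qquad K=F+m .
\]
Then $K$ is smooth with compact support.

For $|m|\ge R_1+1$ we have $\langle m,F\rangle\le-|m|^2$. So every orbit enters $B_{R_1+2}$ and stays there. Crossing the slab $0<\theta_1<\delta$ takes time $\delta\tau_1$, and the time integral of $\kappa$ over a crossing is $1$. By Gronwall's inequality, the crossing map differs from the time-one map of $Z$ by $O(\delta)$. Fix $\delta<1/2$ so small that it sends $B_{R_1+2}$ into $B_{R_0+2}$.

After the crossing, the orbit follows $F_\lambda$ for a time at least $\tau_1/2$, and so it enters $\{U<c_0\}$. On $\{U\le c_0\}$ we have $F=F_\lambda$. This set is therefore a trapping region that absorbs each bounded set in bounded time. Hence it contains the chain recurrent set, and Theorem \ref{conley} places that set in $\Sigma$.
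\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Take $K$ and $\Sigma$ from Proposition \ref{ode}, and a large $R>\|K\|_\infty+2$. Let $\mathcal N$ be a closed neighbourhood of $\Sigma$ on which the nearest point of $\Sigma$ in the same fibre defines a continuous map $p:\mathcal N\to\Sigma$.

There is $\eps_0>0$ with the following property. Suppose that a curve $(\theta+\omega t,m_t)_{t\ge0}$ satisfies
\begin{equation}\label{pseudo}
|m_t|\le R,\qquad|m_t'+m_t-K(\theta+\omega t,m_t)|\le\eps_0,
\end{equation}
and accumulates at its initial point as $t\to\infty$. Then its initial point lies in $\mathcal N$. Otherwise, letting $\eps_0\to0$ and using Gronwall's inequality, we would obtain a chain recurrent point of \eqref{meanode} outside the interior of $\mathcal N$.

Assume \eqref{open}, and let $\mu$ be a tempered entrance measure for phase $\theta$, with mean $m_t$. By Lemma \ref{temp}(i), $\mu_t$ is within $\mathcal W_2$-distance $2\eps$ of the Dirac mass at
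\[
\int_{-\infty}^te^{u-t}\int K(\theta+\omega u,y)\,\mu_u(\dd y)\,\dd u .
\]
Hence $|m_t|\le\|K\|_\infty+2\eps$ and $\int|x-m_t|\,\mu_t(\dd x)\le2\eps$. Taking expectations in the equation gives
\[
|m_t'+m_t-K(\theta+\omega t,m_t)|\le(1+2\operatorname{Lip}K)\eps .
\]
We fix $\eps$ so small that these bounds imply \eqref{pseudo}.

Suppose that $\nu$ is an invariant section, with means $\bar m(\theta)$. By Poincar\'e recurrence, for almost every $\theta$ the sequence $(\theta+j\omega,\bar m(\theta+j\omega))_{j\ge0}$ accumulates at its initial point. By Lemma \ref{temp}(ii) and the choice of $\eps_0$, we get $(\theta,\bar m(\theta))\in\mathcal N$ almost everywhere.

So for almost every $\theta$, the curve formed by $\theta+\omega t$ and the mean of $\mu_t^\theta$ lies in $\mathcal N$ at rational times, and hence at all times. Its image under $p$ is a continuous lift of $\theta+\omega t$ to $\Sigma$, and is thus an orbit of the linear flow on $\Sigma$. It follows that the image of $\dd\theta$ under $\theta\mapsto p(\theta,\bar m(\theta))$ is invariant under that flow.

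The linear flow is uniquely ergodic on each $\R^n/\Lambda$. So this image is a mixture of Haar measures on multiple tori. Its conditional law over almost every $\theta$ then has at least two atoms. This is impossible for a measure carried by a graph, so there is no invariant section.

Finally, suppose that $\mu_t=\tilde\mu_{\omega t}$ is a quasi-periodic measure. It is tight, so its fourth moments are bounded by Lemma \ref{temp}(i). Hence $\tilde\mu$ is continuous in $\mathcal W_2$. By continuity of $\Pi$, the identity $P_t^{\theta,*}\tilde\mu_\theta=\tilde\mu_{\theta+\omega t}$ extends from the dense orbit $\omega\R$ to all of $\T^n$. So $\tilde\mu$ is an invariant section, which we have excluded.
\end{proof}

\appendix
\section{Classical theorems}

\begin{theorem}[{\cite[Theorem 6.1.7]{SV}, \cite[Sections 2.2 and 2.6]{Krylov}}]\label{classical}
An SDE with bounded Borel coefficients has a weak solution from every point if the coefficients are continuous in $x$, or if the diffusion is uniformly elliptic. Moreover, suppose that an It\^o process has bounded coefficients and uniformly elliptic diffusion up to its exit time $\rho$ from a ball. Then $\E\int_0^{T\wedge\rho}|f(t,X_t)|\dd t\le C\|f\|_{L^{d+1}}$, where $C$ depends only on $T$, the ball and these bounds.
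\end{theorem}

\begin{theorem}[{Kakutani--Fan--Glicksberg \cite[Corollary 17.55]{AB}}]\label{kakutani}
A set-valued self-map of a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point if its graph is closed and its values are nonempty and convex.
\end{theorem}

A continuous curve $x$ is \emph{almost automorphic} if every real sequence has a subsequence $(s_j)$ along which $x_{t+s_j}\to y_t$ and $y_{t-s_j}\to x_t$ for every $t$, for some curve $y$.

\begin{theorem}[Veech \cite{Veech}]\label{veech}
The closure of an almost automorphic orbit of a flow on a compact metric space is minimal. It is an almost one-to-one, hence proximal, extension of an equicontinuous flow.
\end{theorem}

\begin{theorem}[Oliver \cite{Oliver}]\label{oliver}
A finite group $G$ acts smoothly on some closed disc with no common fixed point if and only if there is no series $P\trianglelefteq H\trianglelefteq G$ with $P$ and $G/H$ of prime power order and $H/P$ cyclic. In particular, an abelian group with three noncyclic Sylow subgroups has such an action.
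\end{theorem}

\begin{theorem}[Wasserman \cite{Wasserman}; Stewart \cite{Stewart}]\label{morse}
For a finite group acting smoothly on a closed manifold, invariant Morse functions are dense among invariant smooth functions. The inclusion $O(k)\subset\operatorname{Diff}(\R^k)$ is a homotopy equivalence, so every smooth bundle with fibre $\R^k$ over a closed manifold is isomorphic to a vector bundle.
\end{theorem}

\begin{theorem}[Conley \cite{Conley}]\label{conley}
Let a semiflow on a compact metric space have a closed invariant set $\Sigma$. If a continuous function takes finitely many values on $\Sigma$ and is strictly decreasing along orbits outside $\Sigma$, then $\Sigma$ contains the chain recurrent set.
\end{theorem}

\end{document}
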